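\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ci}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{A sharp criterion for time-periodic solutions of contact Hamilton-Jacobi equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide when the equation
\[
\partial_t w+H(x,\partial_x w,w)=0,\qquad (x,t)\in\ci\times[0,+\infty),
\]
has nontrivial time-periodic viscosity solutions, for every smooth Tonelli Hamiltonian that is uniformly Lipschitz in the unknown. No monotonicity and no condition on the Aubry set are assumed. The criterion is the convergence of one integral along a backward characteristic of a stationary solution. If it converges along a characteristic leaving an equilibrium, then every positive number is a least period and the solution semigroup has infinite topological entropy. Otherwise the entropy is zero, every bounded recurrent solution is periodic, and we list all periodic solutions and their periods. In this second case every bounded solution is asymptotically periodic, provided $\partial H/\partial u\neq0$ at the equilibria. An analytic example shows that this proviso cannot be dropped.

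\medskip
\noindent\textbf{Keywords.} Hamilton-Jacobi equations, periodic solutions, recurrence, entropy
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\ci=\R/2\pi\Z$. In the whole paper $H=H(x,p,u)$ is a $C^\infty$ function on $\ci\times\R\times\R$ such that
\begin{itemize}
\item[\bf(H1)] $H_{pp}>0$;
\item[\bf(H2)] $H(x,p,u)/|p|\to+\infty$ as $|p|\to\infty$, for every $(x,u)$;
\item[\bf(H3)] $|H_u|\leqslant\kappa$ for some constant $\kappa$.
\end{itemize}
Its Lagrangian is $L(x,\nu,u)=\sup_p\{p\nu-H(x,p,u)\}$. We study viscosity solutions of
\begin{equation}\label{E}\tag{E}
\partial_t w+H(x,\partial_x w,w)=0,\qquad (x,t)\in\ci\times[0,+\infty),
\end{equation}
by means of the stationary equation
\begin{equation}\label{S}\tag{S}
H(x,u'(x),u(x))=0,\qquad x\in\ci,
\end{equation}
and of the characteristic system
\begin{equation}\label{C}\tag{C}
\dot x=H_p,\qquad \dot p=-H_x-pH_u,\qquad \dot u=pH_p-H .
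\end{equation}
An \emph{equilibrium} is a rest point of \eqref{C}. The solution of \eqref{E} with initial value $\varphi\in C(\ci,\R)$ is
\[
T_t\varphi(x)=\min_{y\in\ci}h_{y,\varphi(y)}(x,t),
\]
where $h$ is the implicit action function of \cite{WWY,WWY1}; see the Appendix.

Stationary solutions count as periodic, and the other periodic solutions are called \emph{nontrivial}. A solution $w$ is \emph{recurrent} if $w(\cdot,t_j)\to w(\cdot,0)$ uniformly for some $t_j\to+\infty$. It is \emph{asymptotically periodic} if its uniform distance to some periodic solution tends to $0$.

\subsection{Known results and open questions}

Call a smooth solution $u$ of \eqref{S} a \emph{cycle} if $H_p(x,u'(x),u(x))\neq0$ for all $x$. Its $1$-jet is then a periodic orbit of \eqref{C}. We write $\cT$ for the period of this orbit and $\mu$ for the time average of $H_u$ on it. The cycle is \emph{repelling} if $\mu<0$.

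\begin{itemize}
\item If $H_u\equiv0$, every bounded solution converges to a stationary one \cite{F}.
\item Wang, Yan and Zhao \cite{WYZ} assumed that $H_u\leqslant-\delta<0$ and that $H_p$ does not vanish on the $1$-jet of the forward weak KAM solution, which is their condition (A). Then \eqref{S} has only one solution, and it is a cycle. They found infinitely many nontrivial $\cT/n$-periodic solutions for every $n$, and proved that bounded solutions are asymptotically periodic.
\item Xu, Yan and Zhao \cite{XYZ} removed the monotonicity from the existence result: any repelling cycle gives infinitely many nontrivial periodic solutions. They left open whether such solutions exist near a cycle with $\mu=0$.
\end{itemize}

Both existence theorems start from a cycle. This leaves three questions. Exactly which Hamiltonians have nontrivial periodic solutions, and with which periods? Is there any other kind of recurrence? Is every bounded solution asymptotically periodic?

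\subsection{Main results}

A \emph{ray} is a pair $(u,\gamma)$, where $u$ is a viscosity solution of \eqref{S} and $\gamma:(-\infty,0]\to\ci$ is a nonconstant curve calibrated by $u$, that is, $\frac{d}{ds}u(\gamma)=L(\gamma,\dot\gamma,u(\gamma))$. By Lemma \ref{structure}, $\dot\gamma$ never vanishes and the lift $(\gamma,u'(\gamma),u(\gamma))$ is an orbit of \eqref{C}. Moreover, either $u$ is a cycle, or this orbit tends to an equilibrium as $s\to-\infty$.

\begin{definition}
A ray is \emph{rigid} if
\begin{equation}\label{I}
\int_{-\infty}^0\frac{1}{\dot\gamma(s)^2}\exp\Big(\int_s^0H_u\big(\gamma,u'(\gamma),u(\gamma)\big)\,d\tau\Big)\,ds<+\infty .
\end{equation}
A \emph{slow source} is a rigid ray that comes from an equilibrium.
\end{definition}

The rays of a cycle are rigid exactly when the cycle is repelling. On a ray coming from an equilibrium, $\ddot\gamma/\dot\gamma$ has a limit $\alpha_0\geqslant0$ at $-\infty$ (Lemma \ref{riccati}). If $\lambda_0$ is the value of $-H_u$ at the equilibrium, the ray is rigid when $2\alpha_0<\lambda_0$ and is not rigid when $2\alpha_0>\lambda_0$. This explains the word ``slow''.

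For a ray and a nonempty closed set $K\subset\R$, put
\begin{equation}\label{wK}
w_K(x,t)=\inf\big\{h_{\gamma(s),u(\gamma(s))}(x,t-\theta-s):\ \theta\in K,\ s\leqslant0,\ s<t-\theta\big\}.
\end{equation}
On each cycle we fix one ray $\gamma$ and extend it periodically to $\R$.

\begin{theorem}\label{T1}
Assume (H1)--(H3). Equation \eqref{E} has a nontrivial periodic solution if and only if there is a rigid ray. More precisely:
\begin{itemize}
\item[(1)] If there is a slow source, then every $\tau>0$ is the least period of uncountably many solutions, no two of which are time translates of each other.
\item[(2)] If there is no slow source, then $(u,K)\mapsto w_K$ is a bijection onto the set of nontrivial periodic solutions. Here $u$ runs over the repelling cycles, and $K$ over the closed sets with $\emptyset\neq K\neq\R$ and $K+\cT=K$. The least periods are exactly the numbers $\cT/n$, where $n\geqslant1$ and $\cT$ is the period of a repelling cycle.
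\end{itemize}
\end{theorem}

\begin{remark}\label{critical}
Under the hypotheses of \cite{WYZ} we are in case (2), so the least periods $\cT/n$ are the only ones. We also obtain an answer to the question of \cite{XYZ}: nontrivial periodic solutions exist in every uniform neighborhood of a cycle $u_0$ if and only if $u_0$ lies in the uniform closure of the set of repelling cycles. Both possibilities occur when $\mu=0$.
\end{remark}

The same alternative governs all recurrence.

\begin{theorem}\label{T2}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] If there is a slow source, then \eqref{E} has bounded recurrent solutions that are not periodic, and $T_1$ has infinite topological entropy on some compact invariant subset of $C(\ci,\R)$.
\item[(2)] If there is no slow source, then every bounded recurrent solution is periodic, and $T_1$ has zero entropy on every compact invariant set.
\end{itemize}
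\end{theorem}

The third result concerns arbitrary bounded solutions.

\begin{theorem}\label{T3}
Assume (H1)--(H3). Let $w=T_t\varphi$ be bounded and let $u=\liminf_{t\to+\infty}w(\cdot,t)$, which is a solution of \eqref{S}.
\begin{itemize}
\item[(1)] If $u$ is a repelling cycle, then $\min(\varphi-u)=0$ and $\|w(\cdot,t)-w_K(\cdot,t)\|_\infty\to0$, where $K=\{\theta:\varphi(\gamma(-\theta))=u(\gamma(-\theta))\}$.
\item[(2)] If $u$ has no rigid ray, and $H_u\neq0$ at every equilibrium of the form $(x,p,u(x))$, then $\|w(\cdot,t)-u\|_\infty\to0$.
\end{itemize}
In particular, suppose that
\begin{itemize}
\item[\bf(N)] $H_u\neq0$ at every equilibrium.
\end{itemize}
Then all bounded solutions are asymptotically periodic if and only if there is no slow source, and they all converge if and only if there is no rigid ray.
\end{theorem}

Condition (N) holds whenever $H_u<0$. All three types of behavior already appear in that class.

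\begin{example}\label{ex1}
Let $H=\frac12p^2+(\omega+\sin x)p-\beta u$, with $\omega\geqslant0$ and $\beta>0$.
\begin{itemize}
\item If $\omega>1$, every bounded solution is asymptotically periodic, and the least periods are the numbers $2\pi/(n\sqrt{\omega^2-1})$.
\item If $\omega\leqslant1$ and $\beta\leqslant2\sqrt{1-\omega^2}$, every bounded solution converges.
\item If $\omega\leqslant1$ and $\beta>2\sqrt{1-\omega^2}$, all periods occur and the entropy is infinite, although there is no cycle.
\end{itemize}
\end{example}

\begin{example}\label{ex2}
For $H=\frac12p^2+(1-\cos x)p-2u\sin x$ there is no rigid ray, and hence no nontrivial periodic solution. Nevertheless some bounded solution does not converge. So (N) cannot be removed from Theorem \ref{T3}.
\end{example}

We do not give a criterion for convergence when (N) fails, and we do not list all periodic solutions when there is a slow source.

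\subsection{Historical remarks}

The variational tools come from Wang, Wang and Yan \cite{WWY,WWY1}. The closest earlier results are those of \cite{WYZ,XYZ}. Building periodic solutions from limits of action functions, and separating them from $u$ by a travelling subsolution, is the method of \cite{WYZ}. A weight that compensates for the variation of $H_u$ along a cycle was introduced in \cite{XYZ}. Infima over closed sets were used in \cite{WYZ2}, where the periods are determined for strictly decreasing, $x$-independent Hamiltonians on $\mathbb T^n$. Lemma \ref{barrier} extends these constructions to rays that leave an equilibrium. For the stability of stationary solutions without monotonicity, see \cite{RWY,NY,JYZ}.

Lasota \cite{La} showed that a zero of the velocity can make a semilinear transport equation chaotic. A slow source is a nonlinear form of his mechanism, in which the amplification must also overcome the spreading caused by the convexity of $H$. Lemma \ref{flex} is a weighted version of the time reparametrization that is classical when $H_u\equiv0$; see \cite{DS}. Theorem \ref{T3} may be compared with the Poincar\'e-Bendixson theorem for parabolic equations on the circle \cite{FMP} and with the convergence theorem for time-periodic Hamiltonians \cite{BR}.

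\section{Periodic solutions, recurrence and convergence}

We use the standard facts (P1)--(P4) of the Appendix. A Lipschitz path $(\xi(t),z(t))$ in $\ci\times\R$ is \emph{admissible} if $\dot z\geqslant L(\xi,\dot\xi,z)$ a.e., and $z$ is its \emph{height}. The fact used most often is (P2): an admissible path that is once above a subsolution stays above it. A solution is \emph{entire} if it is defined for all $t\in\R$. Put
\[
V(x,c)=L(x,0,c)=-\min_pH(x,p,c),\qquad E_u=\{x\in\ci:V(x,u(x))=0\}.
\]
If $u$ solves \eqref{S}, then $V(x,u(x))\geqslant0$ for all $x$. The letter $C$ denotes a constant that may change from line to line.

\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{structure}
Let $u$ solve \eqref{S}. Every point of $E_u$ lifts to an equilibrium. A nonconstant calibrated curve $\gamma$ avoids $E_u$, the function $u$ is smooth along it, and $\dot\gamma=H_p(\gamma,u'(\gamma),u(\gamma))\neq0$. If $E_u=\emptyset$, then $u$ is a cycle. Otherwise every ray of $u$ is injective, and its lift tends to an equilibrium over a point of $E_u$ as $s\to-\infty$.
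\end{lemma}

\begin{proof}
The constant curve at $x$ is calibrated exactly when $x\in E_u$, and by (P3) it then lifts to an equilibrium. Suppose that a calibrated curve meets $E_u$ at time $s_0$. Replacing it by a constant on either side of $s_0$ gives another calibrated curve, hence an orbit of \eqref{C}. By uniqueness for \eqref{C}, the original curve is constant.

If $\dot\gamma(s_0)=0$, then $V(\gamma(s_0),u(\gamma(s_0)))=(u\circ\gamma)'(s_0)=0$, because $u$ is Lipschitz. So a nonconstant calibrated curve never stops. Since $\gamma$ and $u\circ\gamma$ are smooth, $u$ is smooth along $\gamma$. Calibration and \eqref{S} give equality in Fenchel's inequality, which is the formula for $\dot\gamma$.

Lift a ray to a monotone curve in $\R$. If this curve is unbounded, the ray covers $\ci$, so $u$ is a cycle and $E_u=\emptyset$. Otherwise $\gamma(s)$ tends to some $x_1$, and $\dot\gamma\to0$ because $\ddot\gamma$ is bounded. From $|L(\gamma,\dot\gamma,u(\gamma))|\leqslant C|\dot\gamma|$ we get $x_1\in E_u$. The ray avoids $x_1$, so it is injective. Finally, by (P3) every point outside $E_u$ is the endpoint of a ray.
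\end{proof}

Along a nonconstant calibrated curve we write
\[
b=|\dot\gamma|,\qquad \alpha=\dot b/b,\qquad \lambda=-H_u,\qquad \rho(s)=\exp\int_0^s\lambda,\qquad m=\rho/b^2 .
\]
Rigidity means that $\int_{-\infty}^0m<+\infty$. Note that $b$ is bounded and $\dot m=(\lambda-2\alpha)m$.

\begin{lemma}\label{riccati}
There are smooth functions $\Lambda$ and $D$ on $\ci\times\R^2$, with $\Lambda=-H_u$ at equilibria, such that
\begin{equation}\label{ric}
\dot\alpha=-\alpha^2+\Lambda\alpha-D
\end{equation}
along every such curve. On a ray, $\alpha$ is bounded. If the lift tends to an equilibrium as $s\to-\infty$ (resp.\ $+\infty$), then $\alpha$ tends to a number $\alpha_0\geqslant0$ (resp.\ $\alpha_0\leqslant0$), and $\alpha_0(\lambda_0-\alpha_0)=D_0$. Here $\lambda_0$ and $D_0$ are the values of $-H_u$ and $D$ at the equilibrium.
\end{lemma}

\begin{proof}
Put $q=u''(\gamma)$, $A_1=H_{xp}+pH_{pu}$ and $A_2=H_{xx}+2pH_{xu}+p^2H_{uu}$. Then $\alpha=H_{pp}q+A_1$. Differentiating \eqref{S} twice gives $\dot q=-H_{pp}q^2-(2A_1+H_u)q-A_2$. Hence \eqref{ric} holds with
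\[
\Lambda=-H_u+\frac{\dot H_{pp}}{H_{pp}},\qquad
D=H_{pp}A_2-A_1^2-A_1H_u+A_1\frac{\dot H_{pp}}{H_{pp}}-\dot A_1 .
\]
The dots here are derivatives along the vector field \eqref{C}, so they vanish at equilibria.

The lift stays in a compact set, so $\dot\alpha\leqslant-\alpha^2/2$ when $|\alpha|$ is large. A sufficiently large value of $|\alpha|$ would therefore lead to blow-up within unit time, either forward or backward. This proves boundedness on a ray, and likewise on a forward half-orbit.

Near the limiting equilibrium, a value that is not a root of $-\alpha^2+\lambda_0\alpha-D_0$ can be crossed by $\alpha$ in one direction only. So $\alpha$ converges, and by \eqref{ric} its limit is a root. The sign of the limit follows from $\dot b=\alpha b$ and $b\to0$.
\end{proof}

In particular $|\dot m|\leqslant Cm$ on a ray. Hence there is $C_0$ such that
\begin{equation}\label{harnack}
\max_Jm\leqslant C_0\int_Jm\qquad\text{for every compact interval $J\subset(-\infty,0]$ of length at least $1$.}
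\end{equation}
We need two consequences of Taylor's formula along a ray. For bounded $k$ and $v$,
\begin{equation}\label{TL}
L(\gamma,k\dot\gamma,u+v)\leqslant ku'\dot\gamma+\lambda v+C\big(b^2(k-1)^2+v^2\big).
\end{equation}
Next, use $s$ as a coordinate through $x=\gamma(s)$, so that $v_s=\dot\gamma\,v_x$ for a function $v$. If $v$ and $v_x$ are bounded, then by (H1) there is $c_1>0$ with
\begin{equation}\label{TH}
c_1\frac{v_s^2}{b^2}-Cv^2\leqslant H(x,u'+v_x,u+v)-v_s+\lambda v\leqslant C\Big(\frac{v_s^2}{b^2}+v^2\Big).
\end{equation}

The next lemma is the reason why \eqref{I} is necessary. On a ray that is not rigid, the arrival time can be changed at arbitrarily small cost.

\begin{lemma}\label{flex}
Let $(u,\gamma)$ be a ray that is not rigid. Let $w$ be an entire solution with $w(\gamma(s),s)\leqslant u(\gamma(s))$ for all $s\leqslant0$. Then $w(\gamma(s),t)\leqslant u(\gamma(s))$ for all $s\leqslant0$ and all $t\in\R$.
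\end{lemma}

\begin{proof}
Let $A$ be a constant to be chosen, and let $|\theta|\leqslant\theta_0:=\min\{1/(2C_0),1/A\}$. Fix $s_1\leqslant0$ and $s_0\leqslant s_1-1$, and put $\eps=\theta/\int_{s_0}^{s_1}m$. By \eqref{harnack}, $|\eps|m\leqslant\frac12$ on $[s_0,s_1]$. Consider the path that visits $\gamma(s)$, for $s_0\leqslant s\leqslant s_1$, at time $t(s)$ and height $z(s)=u(\gamma(s))+v(s)$, where
\[
t(s)=s+\eps\int_{s_0}^sm,\qquad v(s)=A\eps^2\rho(s)\int_{s_0}^sm .
\]
We have $0\leqslant v\leqslant|\eps|\rho\leqslant b^2$. Apply \eqref{TL} with $k=1/t'=1/(1+\eps m)$ and use $\rho=b^2m$:
\begin{align*}
t'L(\gamma,\dot\gamma/t',z)&\leqslant u'\dot\gamma+\lambda v+C\big(|\eps|mv+\eps^2b^2m^2+v^2\big)\\
&\leqslant u'\dot\gamma+\lambda v+C_1\eps^2\rho m .
\end{align*}
The constant $C_1$ depends only on $H$ and the ray. On the other hand, $z'=u'\dot\gamma+\lambda v+A\eps^2\rho m$. With $A=C_1$ the path is admissible, and (P2) gives
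\[
w(\gamma(s_1),s_1+\theta)\leqslant u(\gamma(s_1))+|\eps|\rho(s_1).
\]
Since the ray is not rigid, $\eps\to0$ as $s_0\to-\infty$. So $w(\cdot,\cdot+\theta)$ again satisfies the hypothesis whenever $|\theta|\leqslant\theta_0$. Iterating, we reach every $\theta\in\R$.
\end{proof}

\begin{lemma}\label{contact}
Let $u$ be a solution of \eqref{S} without rigid rays, and let $w\geqslant u$ be an entire solution. If $w(x,t_0)=u(x)$, then $w(x,t)=u(x)$ for all $t\geqslant t_0$.
\end{lemma}

\begin{proof}
Take a curve on $(-\infty,t_0]$ that is calibrated by $w$ and ends at $x$. By (P2), a strict inequality $w>u$ on this curve would persist until $t_0$. So $w=u$ along it, and it is calibrated by $u$. If it is constant, then $x\in E_u$, and we apply (P2) to the constant path $(x,u(x))$. Otherwise Lemma \ref{flex} applies.
\end{proof}

We turn to the functions \eqref{wK}. The path $(\gamma,u(\gamma))$ is admissible. Hence $h_{\gamma(s),u(\gamma(s))}(x,t-s)$ does not increase as $s$ decreases, and it is at least $u(x)$. By (P4), its limit $W(x,t)$ as $s\to-\infty$ is an entire solution, and so is
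\[
w_K(x,t)=\inf_{\theta\in K}W(x,t-\theta).
\]
Clearly $W(\gamma(s),s)=u(\gamma(s))$ and $w_{K+\tau}(x,t)=w_K(x,t-\tau)$. On a cycle, $W$ is $\cT$-periodic. If $K$ is unbounded above, we may take $t-\theta-s=1$ in \eqref{wK}, so that
\begin{equation}\label{bound}
u(x)\leqslant w_K(x,t)\leqslant\max_yh_{y,u(y)}(x,1).
\end{equation}

\begin{lemma}\label{barrier}
Let $(u,\gamma)$ be rigid. There are $\eps_0>0$ and a function $R$, positive on $(-\infty,0)$, with the following property. Let $K\neq\emptyset$ be closed, with $K+\cT=K$ if $u$ is a cycle. Then for $s<0$ and $\theta\in\R$,
\begin{equation}\label{low}
w_K(\gamma(s),s+\theta)-u(\gamma(s))\geqslant\eps_0R(s)\min\{1,\dist(\theta,K)\}^2,
\end{equation}
and the left side vanishes for $\theta\in K$. Consequently $w_K$ determines $K$, and $w_K$ is $\tau$-periodic if and only if $K+\tau=K$.
\end{lemma}

\begin{proof}
Define
\[
R=\rho\int_s^{+\infty}\rho^{-1},\quad r=1\quad\text{on a cycle};\qquad
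R=\rho\int_s^0m,\quad r=\rho m\quad\text{on a slow source}.
\]
In both cases
\begin{equation}\label{R}
\dot R-\lambda R=-r,\qquad (R^2+\dot R^2)/b^2\leqslant Cr,\qquad r\leqslant C.
\end{equation}
On a repelling cycle this holds because $R$ is finite, positive and $\cT$-periodic; we then regard $R$ as a function on $\ci$. On a slow source, $m$ is bounded by \eqref{harnack}. Hence $R+|\dot R|\leqslant C\rho$, while $\rho^2/b^2=r=m^2b^2$. In this case $R(0)=0$, and $R\leqslant Cb^2\to0$ at $-\infty$.

Let $f=\min\{1,\dist(\cdot,K)\}^2$, so that $0\leqslant f\leqslant1$ and $f'^2\leqslant4f$ a.e. Put $v(\gamma(s),t)=\eps R(s)f(t-s)$, and $v=0$ off the ray. By the above, $v$ is well defined and Lipschitz on $\ci\times\R$. On the ray, \eqref{TH} and \eqref{R} give
\begin{equation}\label{sub}
v_t+H(x,u'+v_x,u+v)\leqslant-\eps rf+C\eps^2rf\leqslant-\tfrac12\eps rf\quad\text{a.e.}
\end{equation}
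for $0<\eps\leqslant\eps_0$, with $\eps_0$ independent of $K$. Thus $u+v$ is a subsolution of \eqref{E}. It equals $u$ at every point $(\gamma(s),s+\theta)$ with $\theta\in K$. By (P2) it lies below each of the functions in \eqref{wK}, which proves \eqref{low}. The remaining assertions follow from $W(\gamma(s),s)=u(\gamma(s))$ and $w_{K+\tau}(x,t)=w_K(x,t-\tau)$.
\end{proof}

\begin{lemma}\label{cycle}
Item (1) of Theorem \ref{T3} holds.
\end{lemma}

\begin{proof}
\emph{Step 1.} For small $\eps>0$, the computation \eqref{sub} with $f\equiv1$ shows that $\psi_\eps=u+\eps R$ is a smooth strict subsolution of \eqref{S}. By \eqref{TL} and \eqref{R}, the path $(\gamma,u(\gamma)-\eps R)$ is admissible.

If $\varphi>u$ everywhere, then $w\geqslant\psi_\eps$ for some $\eps$. If $\varphi<u$ somewhere, then for some $\eps$ we have $w\leqslant u-\eps R$ forever along a time translate of $\gamma$. Both conclusions contradict $\liminf w=u$. So $\min(\varphi-u)=0$.

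\emph{Step 2.} We show that, uniformly in $x$,
\begin{equation}\label{above}
T_t\psi_\eps(x)\geqslant\max_\tau W(x,\tau)-o(1)\qquad(t\to+\infty).
\end{equation}
The function $T_t\psi_\eps$ is nondecreasing in $t$. If its minimum tends to $+\infty$, we are done. Otherwise it is bounded by (P1), and it converges uniformly to a solution $u^*\geqslant\psi_\eps>u$ of \eqref{S}. We must show that $W\leqslant u^*$. Fix $(x,t)$, and let $\gamma^*:(-\infty,0]\to\ci$ be calibrated by $u^*$ with $\gamma^*(0)=x$.

Suppose that $\gamma^*(s)$ has a limit $x_1$ as $s\to-\infty$; this includes constant curves. Choose $t_1$ with $W(x_1,t_1)=u(x_1)$. Then $W<u^*$ on $N\times(t_1+\cT\Z)$ for a neighborhood $N$ of $x_1$. The curve $s\mapsto(\gamma^*(s),t+s)$ meets this set, so $W(x,t)\leqslant u^*(x)$ by (P2).

Otherwise $u^*$ is a cycle, of period $\cT^*$ say. It is not repelling: if it were, Step 1 applied to $T_t\psi_\eps$ would give $\psi_\eps=u^*$, whereas $\psi_\eps$ is a strict subsolution. Choose $t_1$ with $W(x,t_1)=u(x)$. By (P2), for every integer $k\geqslant1$,
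\[
W(\gamma^*(s),s+t_1+k\cT^*)\leqslant u^*(\gamma^*(s))\qquad\text{for }s\geqslant-k\cT^* .
\]
Let $\theta$ be a limit point of $t_1+k\cT^*$ modulo $\cT$. Lemma \ref{flex} applies to $W(\cdot,\cdot+\theta)$ and $(u^*,\gamma^*)$, and gives $W\leqslant u^*$.

\emph{Step 3.} The functions $(x,\tau)\mapsto h_{\gamma(\tau-t),u(\gamma(\tau-t))}(x,t)$ are continuous on $\ci\times\R/\cT\Z$ and decrease to $W$ as $t\to+\infty$. By Dini's theorem the convergence is uniform. Taking $\tau=t-\theta$ with $\theta\in K$, we obtain $w\leqslant w_K+o(1)$.

For the reverse inequality fix $\eta>0$ and write $y=\gamma(-\theta)$. If $\dist(\theta,K)\leqslant\eta$, then
\[
h_{y,\varphi(y)}(x,t)\geqslant h_{y,u(y)}(x,t)\geqslant W(x,t-\theta)\geqslant w_K(x,t)-C\eta .
\]
At all the other points $y$ we have $\varphi(y)\geqslant\psi_\eps(y)$, for some small $\eps$ depending on $\eta$. There \eqref{above} gives $h_{y,\varphi(y)}(x,t)\geqslant T_t\psi_\eps(x)\geqslant w_K(x,t)-o(1)$. Take the minimum over $y$, let $t\to+\infty$, and then let $\eta\to0$.
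\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For (1), apply Lemma \ref{barrier} to the sets $\tau\Z\cup(a+\tau\Z)$ with $0<a<\tau/2$. They have least period $\tau$, and no two are translates of each other.

On a repelling cycle, Lemma \ref{barrier} shows that each $w_K$ listed in (2) is a nontrivial periodic solution. It determines $u=\min_tw_K$ and then $K$. The translations preserving $K$ form a proper closed subgroup of $\R$ containing $\cT$. This subgroup is $(\cT/n)\Z$ for some $n$, and $K=(\cT/n)\Z$ shows that every $n$ occurs.

Conversely, let $w$ be a nontrivial periodic solution, extended periodically to $t\in\R$. By (P4), $u=\min_tw$ solves \eqref{S}. By Lemma \ref{contact}, $u$ has a rigid ray. This proves the criterion. If there is no slow source, then $u$ is a repelling cycle, and Lemma \ref{cycle} gives $w-w_K\to0$. A difference of two continuous periodic functions of $t$ is almost periodic, so $w=w_K$. Finally $K\neq\R$, because $w_\R=u$.
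\end{proof}

\begin{proof}[Proof of Remark \ref{critical}]
We have $V(x,u_0(x))>0$ on $\ci$. If a nontrivial periodic solution $w$ is close to $u_0$, then $u=\min_tw$ satisfies $E_u=\emptyset$ and has a rigid ray. So $u$ is a repelling cycle close to $u_0$. Conversely, on a repelling cycle $u$ the solutions $w_{(\cT/n)\Z}$ tend uniformly to $u$, because $W$ is Lipschitz.

For $H=\frac12p^2+p-g(u)$ with $g(0)=g'(0)=0$, the cycle $u_0=0$ has $\mu=0$. If $g(u)=\sin^3u$, it is an isolated cycle, since $g$ vanishes at the extreme values of any cycle. If $g(u)=e^{-1/u^2}\sin(1/u)$, it is a limit of constant repelling cycles.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

In the next two lemmas $w$ is a bounded solution, and
\[
u=\liminf_{t\to+\infty}w(\cdot,t),\qquad \bar u=\limsup_{t\to+\infty}w(\cdot,t).
\]
By (P4), $u$ is a solution and $\bar u$ is a subsolution of \eqref{S}. Where $V(x,c)\geqslant0$, let $p^+(x,c)$ be the largest root of $H(x,\cdot,c)$. This function is continuous. It is smooth on $\{V>0\}$, where $\partial_cp^+=-H_u/H_p$ and $H_p>0$.

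\begin{lemma}\label{trap}
If $w(x,t_0)\leqslant c<\bar u(x)$ for some $t_0$, then $V(x,c)>0$ and $h_{x,c}(x,\tau)\geqslant c$ for all $\tau>0$. This applies in particular when $u(x)<c<\bar u(x)$.
\end{lemma}

\begin{proof}
If $V(x,c)\leqslant0$, the constant path $(x,c)$ is admissible. If $h_{x,c}(x,\tau)<c$ for one $\tau$, the same holds on an open interval of values of $\tau$, and every large number is a finite sum of such values. In both cases $w(x,t)\leqslant c$ for all large $t$, which contradicts $c<\bar u(x)$.
\end{proof}

We now follow the oscillations of $w$ back to their origin. Curves and functions are lifted to $\R$.

\begin{lemma}\label{trace}
Suppose that $u(x_0)<\bar u(x_0)$ and that $w(x_0,t)>u(x_0)$ for all $t\geqslant0$. After reversing the orientation of $\ci$ if necessary, there are $x_1\in(x_0-2\pi,x_0)$ and curves $\xi_n:[0,t_n]\to\R$, calibrated by $w$ and ending at $x_0$, with the following properties.
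\begin{itemize}
\item[(a)] $x_1\in E_u$ and $\bar u(x_1)=u(x_1)$.
\item[(b)] The lift of $\xi_n$ lies in $\{H=0\}$, and $\dot\xi_n>0$. Its height $z_n$, as a function of $x$, satisfies $z_n<\bar u$, $V(x,z_n)>0$ and $z_n'=p^+(x,z_n)$.
\item[(c)] For $x\in(x_1,x_0]$, the value $z_n(x)$ is defined for large $n$ and decreases strictly to a limit $z_\infty(x)\geqslant u(x)$. Moreover $z_\infty(x_0)=u(x_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g(t)=w(x_0,t)$. Choose $\tau_n\to+\infty$ with $g(\tau_n)\to\bar u(x_0)$, and let $t_n$ be the first minimum point of $g$ on $[0,\tau_n]$. Then $g(t_n)\to u(x_0)$ and $t_n\to+\infty$. After passing to a subsequence, $0<t_n<\tau_n$, and the numbers $g(t_n)$ are strictly decreasing and less than $\bar u(x_0)$. Let $\xi_n$ be a calibrated curve ending at $(x_0,t_n)$, and let $\nu=\dot\xi_n(t_n)$.

Fix $k>0$. Follow $\xi_n$ until time $t_n-\delta$, and run through its last piece in time $k\delta$. As $\delta\to0$, (P2) gives
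\[
0\leqslant g(t_n+(k-1)\delta)-g(t_n)\leqslant\delta\big[kL(x_0,\nu/k,g(t_n))-L(x_0,\nu,g(t_n))\big]+o(\delta).
\]
So the bracket is minimal at $k=1$. Its derivative there is $L-\nu L_\nu=-H$, which must vanish. Since $\dot H=-H_uH$ along \eqref{C}, the whole lift lies in $\{H=0\}$.

The height ends below $\bar u$, so by (P2) it is always below $\bar u$. Lemma \ref{trap} gives $V>0$ along the path, and therefore $\dot\xi_n=H_p\neq0$. Passing to a subsequence and choosing the orientation, we obtain (b).

The curve $\xi_n$ does not visit $x_0$ modulo $2\pi$ at a time $t<t_n$. Indeed, $c=g(t)$ would satisfy $c<\bar u(x_0)$ and $h_{x_0,c}(x_0,t_n-t)\leqslant g(t_n)<c$, contrary to Lemma \ref{trap}. Hence $\xi_n$ takes its values in $(x_0-2\pi,x_0]$.

The lifts lie in a compact subset of $\{H=0\}$. So a subsequence converges locally uniformly to an orbit $(\xi,p,z)$ on $[0,+\infty)$, with $z(t)=w(\xi(t),t)$ and $\dot\xi\geqslant0$. As $t\to+\infty$, the point $\xi(t)$ tends to some $x_1\in[x_0-2\pi,x_0]$, and $\dot\xi\to0$. From $L(\xi,\dot\xi,z)=\dot z=p\dot\xi$ we see that $z$ has a limit $c$ with $V(x_1,c)=0$. By the Lipschitz bound in (P4), $w(x_1,t)\to c$. This proves (a), and shows that $x_1\neq x_0$ modulo $2\pi$.

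If $x_1<x\leqslant x_0$, then for large $n$ the curve $\xi_n$ passes through $x$, at a time that tends to $+\infty$. So $\liminf z_n(x)\geqslant u(x)$. The graphs of the $z_n$ do not meet, by uniqueness for $z'=p^+(x,z)$ in $\{V>0\}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Take a slow source. The solution $w_{\Z\cup\sqrt2\Z}=\min\{w_\Z,w_{\sqrt2\Z}\}$ is quasi-periodic, hence recurrent. It is not periodic, by Lemma \ref{barrier}.

Let $\mathcal X$ be the closure of the set of all $w_K(\cdot,t)$, where $t\in\R$ and $K$ is closed and unbounded above. It is invariant, and it is compact by \eqref{bound} and (P4). Fix $\delta\in(0,1)$, and consider the $2^N$ sets $K=\delta(2\Z\cup J)$ with $J\subset\{1,3,\dots,2N-1\}$. By \eqref{low} with $s=-1$, the orbits of any two of the functions $w_K(\cdot,-1)$ are at distance at least $\eps_0R(-1)\delta^2$ at some time in $[0,2N\delta]$. By (P1), their distance at the preceding integer time is at least $e^{-\kappa}\eps_0R(-1)\delta^2$. Letting $N\to\infty$, we find that the entropy of $T_1$ on $\mathcal X$ is at least $(\log2)/(2\delta)$. Now let $\delta\to0$.

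(2) Let $w$ be bounded and recurrent. A limit of the translates $w(\cdot,\cdot+t_j)$ extends $w$ to a bounded entire solution with $w\geqslant u$. If $u$ is a repelling cycle, Lemma \ref{cycle} shows that $w(\cdot,0)$ lies on the periodic orbit of $w_K$. So assume that $u$ has no rigid ray. It suffices to prove $\bar u=u$, since a convergent recurrent solution is stationary.

Suppose that $u(x_0)<\bar u(x_0)$. By Lemma \ref{contact}, the hypothesis of Lemma \ref{trace} holds. Extend one of the curves $\xi_n$ backward as a calibrated curve of $w$. After a shift of time, we get a curve $\xi$ on $(-\infty,0]$ with $\xi(0)=x_0$ and lift in $\{H=0\}$. As in Lemma \ref{trace}, $\dot\xi>0$ and the height $z$ satisfies $u\leqslant z<\bar u$. Therefore $\xi$ avoids $x_1$, and $\xi(s)$ decreases to some $a\geqslant x_1$ as $s\to-\infty$. We regard $z$ as a Lipschitz function on $[a,x_0]$. Our aim is to show that $\xi$ is a ray of some solution of \eqref{S}.

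First, $z(a)=u(a)$. Otherwise there is a time $t_*$ at which $w<z$ near $a$. Starting at that time from $\xi(s)$ and following $\xi$, we get $w(x_0,t_*-s)\leqslant z(x_0)$ for all sufficiently negative $s$. This contradicts $z(x_0)<\bar u(x_0)$. Setting $z=u$ on $[x_1,a]$, we thus obtain a Lipschitz subsolution on $[x_1,x_0]$.

Now put
\[
U(x)=\inf\big\{h_{\xi(s),z(\xi(s))}(x,\tau):\ s<0,\ \tau>0\big\}.
\]
The construction of $w_\R$ before Lemma \ref{barrier} works for any admissible backward path that lies on or above the graph of $u$. Hence $U$ is a solution of \eqref{S}, and $U\leqslant z$ along $\xi$.

We claim that $U(x_0)=z(x_0)$. If not, there is an admissible path from some point $(\xi(s),z(\xi(s)))$ that ends over $x_0$, modulo $2\pi$, at a height less than $z(x_0)$. By (P2) its height is always at least $u$ and less than $\bar u$, so it avoids $x_1$. It therefore stays over $(x_1,x_0)$ until it first reaches $x_0$. By (P2), applied to the subsolution $z$, it does so at a height $c\geqslant z(x_0)$; also $c<\bar u(x_0)$. The rest of the path gives $h_{x_0,c}(x_0,\tau)<c$ for some $\tau>0$. This contradicts Lemma \ref{trap} and proves the claim.

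By the claim and (P2), $U=z$ along all of $\xi$. So $(U,\xi)$ is a ray coming from an equilibrium, and by hypothesis it is not rigid. Lemma \ref{flex} gives $w(x_0,t)\leqslant z(x_0)<\bar u(x_0)$ for all $t$, which is absurd.

Finally, consider an ergodic measure of $T_1$ on a compact invariant set. Almost every point is recurrent and has an orbit that is dense in the support. So the support lies in one periodic orbit of the semigroup, on which $T_1$ acts as a rotation. The measure has zero entropy, and the variational principle \cite[Chapter 8]{Wa} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{lemma}\label{unique}
Let $(u,\gamma)$ be a ray that is not rigid and that comes from an equilibrium over $x_1$ with $\lambda_0\neq0$. Let $\bar u\geqslant u$ be a subsolution of \eqref{S} with $\bar u(x_1)=u(x_1)$. Then $\bar u=u$ along $\gamma$.
\end{lemma}

\begin{proof}
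The function $v(s)=(\bar u-u)(\gamma(s))\geqslant0$ tends to $0$ at $-\infty$. By \eqref{TH},
\begin{equation}\label{v}
\dot v+c_1\dot v^2/b^2\leqslant\lambda v+Cv^2\quad\text{a.e.}
\end{equation}
Suppose that $v\not\equiv0$. By Gronwall's inequality, $v>0$ near $-\infty$, and we work there. If $\lambda_0<0$, then \eqref{v} gives $\dot v\leqslant0$, which is impossible.

Let $\lambda_0>0$. Since $m$ is not integrable, $\alpha_0\geqslant\lambda_0/2>0$, and so $\int_{-\infty}^sb\leqslant Cb(s)$. From \eqref{v} we get $\dot v\leqslant Cb\sqrt v$, and integration yields $v\leqslant Cb^2$. It follows that, for some $c_2>0$,
\[
\lambda v-\dot v\geqslant c_2v^2/b^2\qquad\text{near }-\infty .
\]
Indeed, where $\dot v\leqslant\lambda v/2$ this follows from $v\leqslant Cb^2$. Elsewhere it follows from \eqref{v} and $b\to0$. Thus $\frac{d}{ds}(\rho/v)\geqslant c_2m$. As $\rho/v>0$, the function $m$ is integrable at $-\infty$, a contradiction.
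\end{proof}

\begin{lemma}\label{none}
Under the hypotheses of Theorem \ref{T3}(2), no point $x_0$ satisfies the hypothesis of Lemma \ref{trace}.
\end{lemma}

\begin{proof}
Suppose that $x_0$ does, and keep the notation of that lemma. On $(x_1,x_0]$ we have $u\leqslant z_\infty<\bar u$. For $x\in E_u$ put $\ell(x)=\partial_cV(x,u(x))$. This is the value of $-H_u$ at the equilibrium over $x$, so it is nonzero. By Lemma \ref{trap}, $V>0$ strictly between the graphs of $u$ and $\bar u$. Hence $\ell>0$ on $E_u\cap(x_1,x_0]$.

\emph{Step 1: $z_\infty=u$.} We have $z_\infty'=p^+(x,z_\infty)$, and $u'\leqslant p^+(x,u)$ a.e. Let $y\in(x_1,x_0]$ be a zero of $d=z_\infty-u\geqslant0$. At points just above the graph of $u$ and near $y$, the derivative $\partial_cp^+$ is bounded if $y\notin E_u$ and positive if $y\in E_u$. So $d'\geqslant-Cd$ near $y$, and $d$ vanishes on a left neighborhood of $y$. Since $d(x_0)=0$, we get $d\equiv0$.

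In particular $u'=p^+(x,u)$ on $(x_1,x_0]$. By Lemma \ref{structure}, every component $(a,a')$ of $(x_1,x_0)\setminus E_u$ is traversed from left to right by a calibrated curve coming from the equilibrium over $a$. Lemma \ref{unique} excludes $a=x_1$, because $\bar u(x_1)=u(x_1)$ while $\bar u>u$ to the right of $x_1$. So $E_u$ accumulates at $x_1$ from the right. By continuity and the hypothesis, $\ell_1:=\ell(x_1)>0$.

\emph{Step 2: $E_u$ contains an interval $[x_1,x_1+\eta]\subset[x_1,x_0]$.} Otherwise there are components $(a_k,a_k')$ tending to $x_1$, with both ends in $E_u$. The corresponding orbits of \eqref{C} are heteroclinic and shrink to the equilibrium $e$ over $x_1$. Apply Lemma \ref{riccati} to them. The limit of $\alpha$ at $-\infty$ is at least $\ell(a_k)/2$, since no ray of $u$ is rigid. Its limit at $+\infty$ is at most $0$, which forces $D\leqslant0$ at the equilibrium over $a_k'$. Hence $D(e)\leqslant0$. For large $k$, \eqref{ric} now gives
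\[
\dot\alpha\geqslant\tfrac3{16}\ell_1^2-o(1)>0\qquad\text{whenever }\alpha=\ell_1/4 .
\]
So $\alpha$ cannot decrease through $\ell_1/4$, a contradiction.

\emph{Step 3.} On $J=[x_1+\eta/2,x_1+\eta]$ we have $H=H_p=0$ and $H_u<0$ along the $1$-jet of $u$. The functions $d_n=z_n-u>0$ tend to $0$ in $C^1(J)$. For large $n$, we have $d_n'=p^+(x,z_n)-p^+(x,u)>0$, and Taylor's formula gives
\[
0=H(x,z_n',z_n)\leqslant C(d_n')^2-c_3d_n
\]
with $c_3>0$. Thus $(\sqrt{d_n})'$ is bounded below on $J$ by a positive constant independent of $n$. This contradicts $d_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Item (1) is Lemma \ref{cycle}. For (2) it suffices, by (P4), to show that $\bar u=u$. By Lemma \ref{none}, at each point $x_0$ with $u(x_0)<\bar u(x_0)$ we have $w(x_0,t_0)\leqslant u(x_0)$ for some $t_0$. Then $x_0\notin E_u$ by Lemma \ref{trap}. So $\bar u=u$ on $E_u$.

If $E_u\neq\emptyset$, every other point is the endpoint of a ray coming from $E_u$, and Lemma \ref{unique} gives $\bar u=u$.

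If $E_u=\emptyset$, then $u$ is a cycle. Suppose that a point $x_0$ as above exists. The inequality $w\leqslant u$ then persists for $t\geqslant t_0$ along a time translate of $\gamma$. So every entire solution that is a limit of translates $w(\cdot,\cdot+t_j)$, $t_j\to+\infty$, satisfies the hypothesis of Lemma \ref{flex} after a time shift. All these limits are at most $u$, and again $\bar u=u$.

The last assertions follow from (1), (2) and Theorems \ref{T1} and \ref{T2}(1), because a recurrent solution that is asymptotically periodic is periodic.
\end{proof}

\subsection{Proofs for the examples}

\begin{proof}[Proof for Example \ref{ex1}]
Put $X=\omega+\sin x$, so that $L=\frac12(\nu-X)^2+\beta u$. The paths with $\dot\xi=X(\xi)$ and $z=ce^{\beta t}$ are admissible. Hence every solution $u$ of \eqref{S} is nonnegative, and $E_u=\{X=0,\ u=0\}$. A smooth solution vanishes at its maximum point, so the only possible cycle is $u=0$.

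If $\omega>1$, then $E_u$ is always empty, so there is no slow source. The function $0$ is a repelling cycle with $\cT=\int_0^{2\pi}dx/X=2\pi/\sqrt{\omega^2-1}$.

If $\omega\leqslant1$, there is no cycle, and $|X'|=a:=\sqrt{1-\omega^2}$ at the zeros of $X$. The solution $u=0$ has a ray with $\alpha_0=a$, which is rigid if $\beta>2a$.

Let $\beta\leqslant2a$. On any ray, $b^2=X^2+2\beta u\geqslant X^2$. Near $-\infty$, the distance $\delta(s)$ from $\gamma(s)$ to its limit therefore satisfies $\dot\delta=b\geqslant a\delta-C\delta^2$. It follows that $\delta\leqslant Ce^{as}$. Also $b\leqslant C\delta$, since $|\dot b|\leqslant Cb$. So $m\geqslant C^{-1}e^{(\beta-2a)s}$, and no ray is rigid. Theorems \ref{T1}, \ref{T2} and \ref{T3} now give the three assertions.
\end{proof}

\begin{proof}[Proof for Example \ref{ex2}]
Put $X=1-\cos x$, so that $H=\frac12p^2+Xp-2X'u$. Since $V(0,\cdot)\equiv0$, there is no cycle. The equilibria satisfy
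\[
p=-X,\qquad X^2+4X'u=0,\qquad 2X''u=XX'.
\]
They are $(0,0,0)$ and two points with $\cos x=-2/3$. At the last two, $D=X'^2+3XX''-X^2/2=-25/6<0$. By Lemma \ref{riccati}, a ray leaving either of them has $\alpha_0>\max\{0,\lambda_0\}$, so it is not rigid. A ray leaving $0$ to the left has $\lambda=2X'<0$ near $-\infty$, so it is not rigid either.

Consider a ray leaving $0$ to the right. Then $u(0)=0$, $u'=b-X$ and $b^2=X^2+4X'u$. We work with small $x>0$. The inequality $u'\leqslant2\sqrt{x\max\{u,0\}}$ gives $u\leqslant Cx^3$, and so $b\leqslant CX$. The identity $(u/X^2)'=-u'^2/(2X^3)\leqslant0$ gives $u\geqslant-CX^2$, and so $b\geqslant(1-Cx)X$. Therefore
\[
\frac{d}{dx}\log\rho=\frac{2X'}{b}\leqslant\frac{2X'}{X}+C ,
\]
whence $\rho\geqslant C^{-1}X^2$ and $m\geqslant C^{-1}$. So no ray is rigid.

To construct the solution, use the ray of $u=0$ given by $s=-\cot(x/2)$, $0<x\leqslant\pi$. On it, $b=X=2/(1+s^2)$ and $\lambda=-4s/(1+s^2)$. Let $f(\theta)=\sin^2\big(\frac12\log(1+\theta^2)\big)$, and put
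\[
\psi(x,t)=\eps X^2\arctan(-s)\,f(t-s)\quad\text{on the ray},\qquad\psi=0\quad\text{elsewhere}.
\]
For $t\geqslant0\geqslant s$ we have $f'(t-s)^2\leqslant4f(t-s)/(1+s^2)$. Hence
\[
\psi_t+H(x,\psi_x,\psi)=-\frac{\eps X^2f}{1+s^2}+\frac{\psi_s^2}{2X^2}\leqslant(-\eps+C\eps^2)\frac{X^2f}{1+s^2}\leqslant0
\]
for small $\eps$. Let $w$ be the solution with initial value $\psi(\cdot,0)$. By (P2), $w\geqslant\psi\geqslant0$ and $w(0,t)=0$, so $w$ is bounded by (P1).

At $x=\pi/2$, where $s=-1$, we have $w(\pi/2,t)\geqslant\frac\pi4\eps f(t+1)$. When $f(t+1)=0$, the initial value vanishes at $\gamma(-1-t)$, and following the ray from there gives $w(\pi/2,t)=0$. Since $f$ takes the values $0$ and $1$ at arbitrarily large arguments, $w$ does not converge.
\end{proof}

\section{Appendix}

We collect the standard facts used above, all under (H1)--(H3). A \emph{subsolution} is a locally Lipschitz function that satisfies the equation with ``$\leqslant$'' almost everywhere. By convexity, it is also a viscosity subsolution.

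\medskip
\noindent$\bullet$ \textbf{(P1) Action function and semigroup} \cite{WWY,WWY1}. The implicit action function satisfies
\[
h_{y,c}(x,t)=c+\min_{\xi(0)=y,\ \xi(t)=x}\int_0^tL\big(\xi(\tau),\dot\xi(\tau),h_{y,c}(\xi(\tau),\tau)\big)\,d\tau ,
\]
the minimum being over Lipschitz curves. Every minimizer lifts to an orbit $(\xi,p,z)$ of \eqref{C}, with $z(\tau)=h_{y,c}(\xi(\tau),\tau)$, $z(0)=c$ and $p=L_\nu(\xi,\dot\xi,z)$. The function $h$ is strictly increasing in $c$, and locally Lipschitz in $(y,c,x,t)$ for $t>0$. The formula $T_t\varphi(x)=\min_yh_{y,\varphi(y)}(x,t)$ defines a semigroup and gives the unique viscosity solution of \eqref{E}. Moreover,
\[
T_th_{y,c}(\cdot,s)=h_{y,c}(\cdot,s+t),\qquad\|T_t\varphi-T_t\psi\|_\infty\leqslant e^{\kappa t}\|\varphi-\psi\|_\infty .
\]

\medskip
\noindent$\bullet$ \textbf{(P2) Comparison along paths.} A solution or subsolution $v$ satisfies $\frac d{dt}v(\xi,t)\leqslant L(\xi,\dot\xi,v)$ along Lipschitz curves in its domain. Let $(\xi,z)$ be admissible. By (H3) and Gronwall's inequality, each of the inequalities
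\[
v(\xi(t),t)\leqslant z(t),\qquad v(\xi(t),t)<z(t)
\]
remains true at all later times once it holds. In particular, for $s<t$,
\[
v(x,t)\leqslant h_{y,v(y,s)}(x,t-s),\qquad h_{\xi(s),z(s)}(\xi(t),t-s)\leqslant z(t).
\]

\medskip
\noindent$\bullet$ \textbf{(P3) Calibrated curves.} A locally Lipschitz curve $\xi$ is \emph{calibrated} by a solution $w$ if $z(t)=w(\xi(t),t)$ satisfies $\dot z=L(\xi,\dot\xi,z)$. By (P2) it is then a minimizer of $h$ on every compact interval, so it lifts to an orbit of \eqref{C}. Concatenations of calibrated curves are calibrated. By (P1) and (P2), every point $(x,t)$ is the endpoint of a calibrated curve that goes back to the initial time, or to $-\infty$ if $w$ is entire. If $w$ is bounded and Lipschitz, the lifts stay in a compact set, because $L$ is superlinear.

\medskip
\noindent$\bullet$ \textbf{(P4) Compactness and envelopes.} By (P1), a bounded solution is Lipschitz on $\ci\times[1,+\infty)$, with a constant depending only on $H$ and the bound. Locally uniform limits of solutions are solutions. The infimum of a family of entire solutions with a common lower bound is an entire solution, since $h$ is continuous and increasing in $c$. If $w$ is a bounded solution, then $\liminf_{t\to+\infty}w(\cdot,t)$ solves \eqref{S} \cite[Theorem 1.2]{WWY1}. Passing to the upper limit in (P2) shows that $\limsup_{t\to+\infty}w(\cdot,t)$ is a subsolution of \eqref{S}.

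\end{document}
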